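\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\title[A short proof of the degree bound for canonical Fano $3$-folds]
{A short proof of the optimal degree bound for canonical Fano threefolds of Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}

\newcommand{\KK}{\mathbb K}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
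\newcommand{\cW}{\mathcal W}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{case}{Case}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jiang, Liu and Liu that a $\QQ$-factorial canonical Fano $3$-fold of Picard number $1$ has degree at most $72$, with equality only for $\PP(1,1,1,3)$ and $\PP(1,1,4,6)$. The proof rests on a Wronskian type inequality, which bounds the degree sharply in terms of the Harder--Narasimhan slopes of the tangent sheaf.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\CC$, and our terminology is that of \cite{KM98}.

A \emph{Fano variety} is a normal projective variety $X$ with $-K_X$ ample. In dimension $3$ its most basic invariant is the \emph{degree} $(-K_X)^3$. Canonical Fano $3$-folds are far from being classified, and one would like to know at least how large their degree can be.

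Prokhorov \cite{Pro05} obtained the optimal bound $72$ in the Gorenstein case and determined when it is attained. Without the Gorenstein assumption, Jiang and Zou \cite{JZ23} obtained the bound $324$. Jiang, Liu and Liu \cite{JLL25} then proved the theorem below, and Jiang, Zhang and Zou \cite{JZZ25} extended its inequality to all canonical weak Fano $3$-folds. The purpose of this paper is to give a simpler proof of the theorem, including the equality case.

\begin{thm}[{=Theorem~\ref{thm.main}}]\label{thm.intro}
Every $\QQ$-factorial canonical Fano $3$-fold $X$ of Picard number $1$ satisfies $(-K_X)^3\leq 72$. Equality holds exactly when $X\cong\PP(1,1,1,3)$ or $X\cong\PP(1,1,4,6)$.
\end{thm}

The proof in \cite{JLL25} goes from the slopes of the tangent sheaf $\cT_X$ to its orbifold second Chern class, and from there to Reid's Riemann--Roch formula. The surviving baskets and Fano indices are excluded by tables. That proof also uses the minimal model program and the bound $324$, and it takes the equality case from \cite{Pro05}. We need none of these, because the slopes control the degree directly.

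\begin{thm}\label{thm.slopes}
Let $X$ be as in Theorem~\ref{thm.intro}. Let $\mu_1\geq\mu_2\geq\mu_3$ be the Harder--Narasimhan slopes of $\cT_X$, counted with multiplicity and normalized to have sum $1$. Let $r$ be the multiplicity of the smallest slope. Then
\begin{enumerate}
\item $\mu_1\leq\frac12$ and $\mu_3\geq\frac16$;
\item $\displaystyle(-K_X)^3\leq\Big(1+\frac1r\Big)^r\frac1{\mu_1\mu_2\mu_3}$.
\end{enumerate}
\end{thm}

For $r=3,2,1$ this gives the bounds $64$, $72$, $72$. Degree $72$ forces $\mu_1=\frac12$. In that case $X$ is a cone over a surface, which a short computation identifies as $\PP^2$ or $\PP(1,1,4)$.

The use of differential operators and slopes to bound degrees goes back to Ran and Clemens \cite{RC00}. The closest precedents for (2) are the jet filtration estimate of Lyu and Zhang \cite{LZ26} for semistable tangent bundles and its extension to arbitrary positive slopes by Bie and Yu \cite[Theorem~3.2]{BY26}. The latter is (2) with the constant $(4/3)^3$ for every $r$; combined with (1), it gives only $256/3$. We obtain the sharp constants by taking jets across a foliation when $r=2$ and along a foliation when $r=1$.

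In (1), the bound $\frac12$ for subsheaves of rank $1$ is due to \cite[Proposition~3.6]{JLL25}. We reprove it by Wahl's method \cite{Wah83} of lifting a twisted vector field to the affine cone. For Gorenstein $4$-folds, an analogue of the bound $\frac16$ is proved in \cite{BY26} using integrality of intersection numbers on a leaf. Our $X$ need not be Gorenstein, and we use an elementary lemma on ruled surfaces instead.

\section{Preliminaries}

From now on, $X$ is a $\QQ$-factorial canonical Fano $3$-fold of Picard number $1$. We put $H=-K_X$ and $\KK=\CC(X)$, and regard each $\cO_X(D)$ as a subsheaf of $\KK$. This section lists the results that we quote, apart from textbook facts on linear systems and smooth surfaces.

\subsection{Singularities}

\begin{enumerate}
\item[(F1)] Kawamata--Viehweg vanishing gives $H^1(X,\cO_X(-D))=0$ for every ample Weil divisor $D$ \cite[Theorem~2.70]{KM98}, and also $H^1(X,\cO_X)=0$. As $X$ has rational singularities \cite[Theorem~5.22]{KM98}, every smooth projective variety rationally dominated by $X$ has irregularity $0$.

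\item[(F2)] At a general point of any curve, $X$ is analytically isomorphic to $(\CC^2/G)\times\CC$ for a finite, possibly trivial, group $G\subset\mathrm{SL}_2(\CC)$ \cite[Corollary~1.14]{Rei80}.

\item[(F3)] On a resolution $\pi\colon Y\to X$ we have $\pi^*H=-K_Y+E$ with $E\geq0$ exceptional. A rational curve through a very general point of $Y$ is free \cite[Theorem~II.3.11]{Kol96}. Hence $H\cdot C\geq2$ for every rational curve $C$ through a very general point of $X$.

\item[(F4)] If $Z\subset X$ is a normal prime divisor, then $(K_X+Z)|_Z\sim_\QQ K_Z+\Delta_Z$, where the different $\Delta_Z$ is effective and its support contains every curve of $Z\cap\Sing(X)$ \cite[\S\,4.1]{Kol13}.

\item[(F5)] Let $Z$ be a normal surface and $\Delta_Z\geq0$ a $\QQ$-divisor with $K_Z+\Delta_Z$ $\QQ$-Cartier. By the negativity lemma \cite[Lemma~3.39]{KM98}, its pull-back to the minimal resolution $S$ is $K_S+\Delta$ with $\Delta\geq0$.
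\end{enumerate}

\subsection{Slopes}

For a divisor $D$, define $\lambda(D)\in\QQ$ by $D\equiv\lambda(D)H$. For a torsion-free sheaf $\cE$, put $\lambda(\cE)=\lambda(c_1(\cE))$. Semistability refers to the slope $\lambda(\cE)/\rank\cE$. If $\cE$ has rank $k$, its \emph{slopes} $\alpha_1\geq\dots\geq\alpha_k$ are the slopes of its Harder--Narasimhan quotients, each repeated according to its rank.

\begin{enumerate}
\item[(F6)] A subsheaf $\cE'\subset\cE$ of rank $p$ has $\lambda(\cE')\leq\alpha_1+\dots+\alpha_p$. Tensor products of semistable sheaves are semistable modulo torsion \cite[Theorem~3.1.4]{HL10}, so the slopes of $(\Sym^j\cE)^*$ are the numbers $-\alpha\cdot v$, where $v\in\mathbb Z_{\geq0}^k$ and $v_1+\dots+v_k=j$.
\end{enumerate}

The slopes of $\cT_X$ are the numbers $\mu_i$ of Theorem~\ref{thm.slopes}. If $t\in\KK$ is non-constant with polar divisor $F$, then $\xi\mapsto\xi(t)$ is a non-zero map $\cT_X\to\cO_X(2F)$. Therefore
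\begin{equation}\label{eq.pencil}
\lambda(F)\geq\mu_3/2.
\end{equation}

\section{Wronskian type inequality}

A \emph{foliation} is a saturated subsheaf $\cF\subset\cT_X$ closed under the Lie bracket; we allow $\cF=\cT_X$. For any subsheaf $\cF\subset\cT_X$, let $\KK^\cF$ be the field of rational functions killed by $\cF$.

When $\cF=\cT_X$ and $\cG=0$, the next argument is that of \cite{LZ26} and \cite[Theorem~3.2]{BY26}.

\begin{prop}\label{prop.wronskian}
Let $\cF$ be a foliation and let $\cG\subsetneq\cF$ be a saturated subsheaf such that the slopes $\alpha_1,\dots,\alpha_k$ of $\cF/\cG$ are positive. Let $D_1,\dots,D_N$ be Weil divisors and let $g_i\in H^0(X,D_i)\subset\KK$. Assume that
\begin{enumerate}
\item $g_1,\dots,g_N$ are linearly independent over $\KK^\cF$;
\item $g_i/g_1\in\KK^\cG$ for all $i$;
\item at the generic point of each prime divisor, the $D_i$ have local equations $w_i$ with $w_i/w_1\in\KK^\cF$.
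\end{enumerate}
Let $\bar\lambda$ be the average of the $\lambda(D_i)$. Then
\[
k!\,N\,\alpha_1\cdots\alpha_k\leq\Big(1+\frac1k\Big)^k\Big(\bar\lambda+\frac{\alpha_1+\dots+\alpha_k}2\Big)^k.
\]
\end{prop}

Note that (2) is automatic if $\cG=0$, and (3) is automatic if the $D_i$ are all equal.

\begin{proof}
For $a\in\KK^N$ and rational sections $\xi_1,\dots,\xi_j$ of $\cF$, put
\[
P_j(a;\xi_1,\dots,\xi_j)=\sum_{i=1}^Na_i\,\xi_1\cdots\xi_j(g_i).
\]
Let $W^j\subset\KK^N$ be the subspace of those $a$ for which $P_l(a;\cdot)=0$ for all $0\leq l<j$.

We first check that $W^j=0$ for $j\gg0$. Differentiating the defining equations shows that $\bigcap_jW^j$ is stable under the coordinatewise action of $\cF$. If it is non-zero, take a non-zero vector $a$ in it with the fewest non-zero entries, scaled so that one entry is $1$. For any section $\xi$ of $\cF$, the vector $\xi(a)$ has fewer non-zero entries, so it vanishes. Thus all $a_i$ lie in $\KK^\cF$, and $P_0(a)=0$ contradicts (1).

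Let $a\in W^j$. Permuting the factors of $\xi_1\cdots\xi_j$, or moving a function across them, changes this operator by a $\KK$-linear combination of shorter products. Hence $P_j(a;\cdot)$ is symmetric and $\KK$-multilinear, and
\[
P_j(a;\xi_1,\dots,\xi_j)=\sum_{i=1}^N\frac{a_i}{w_i}\,\xi_1\cdots\xi_j(w_ig_i)
\]
whenever $w_i\in\KK^*$ and $w_i/w_1\in\KK^\cF$ for all $i$. Taking all $w_i=1/g_1$, we see from (2) that $P_j(a;\cdot)$ vanishes as soon as one argument lies in $\cG$.

Now put $\cW=\bigoplus_i\cO_X(-D_i)\subset\KK^N$ and $\cW^j=\cW\cap W^j$. Taking $w_i$ as in (3), we see that $P_j$ has no poles when evaluated on local sections of $\cW^j$ and $\cF$. So $P_j$ defines an injection
\[
\cW^j/\cW^{j+1}\hookrightarrow\big(\Sym^j(\cF/\cG)\big)^*.
\]
Applying (F6) and summing over $j$, we find a set $\Sigma\subset\mathbb Z^k_{\geq0}$ of $N$ distinct points with
\[
N\bar\lambda=-\lambda(\cW)\geq\sum_{v\in\Sigma}\alpha\cdot v.
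\]
The set $\Sigma+[0,1)^k$ has volume $N$, and the average of $\alpha\cdot x$ over it is at most $\bar\lambda+\frac12\sum\alpha_i$. Among subsets of $\mathbb R^k_{\geq0}$ of volume $N$, this average is smallest for the simplex $\{\alpha\cdot x\leq\tau\}$ with $\tau^k=k!\,N\alpha_1\cdots\alpha_k$. There it equals $k\tau/(k+1)$, which proves the inequality.
\end{proof}

The proposition also gives the one algebraicity statement that we need. The idea of proving algebraicity by counting sections is due to Bost \cite{Bos01} and Bogomolov--McQuillan \cite{BM16}.

\begin{cor}\label{cor.pencil}
Assume that $\mu_2>\max\{\mu_3,0\}$, and let $\cF$ be the term of rank $2$ in the Harder--Narasimhan filtration of $\cT_X$. Then $\cF$ is a foliation and $\KK^\cF=\CC(t)$ for a non-constant $t$. In particular $\cF=\ker(dt)$, and a general member of the pencil defined by $t$ is a prime divisor.
\end{cor}

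\begin{proof}
The Lie bracket induces a map $\bigwedge^2\cF\to\cT_X/\cF$, which is zero because $\mu_1+\mu_2>\mu_3$. If $\KK^\cF=\CC$, then Proposition~\ref{prop.wronskian}, applied with $\cG=0$ to a basis of $H^0(X,mH)$, gives $h^0(X,mH)=O(m^2)$. This is absurd. As $\cF$ has corank $1$, the field $\KK^\cF$ therefore has transcendence degree $1$, and it is rational by (F1). It is algebraically closed in $\KK$, so the last assertion follows from Bertini's theorem.
\end{proof}

\section{Slopes of the tangent sheaf}

\subsection{Subsheaves of rank one}

The construction in this subsection follows Wahl \cite{Wah83}.

\begin{prop}\label{prop.rankone}
Let $D$ be an ample Weil divisor and let $\cL\subset\cT_X$ be a subsheaf isomorphic to $\cO_X(D)$. Put $R=\bigoplus_{m\geq0}R_m$, where $R_m=H^0(X,mD)$. Then $R$ has a derivation $\partial$ of degree $-1$, with kernel $B=\bigoplus B_m$, such that the following hold:
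\begin{enumerate}
\item the ratio of two non-zero elements of $B_m$ lies in $\KK^\cL$;
\item $\lambda(D)\leq\frac12$;
\item if $\lambda(D)=\frac12$, then $R=B[z]$ is a polynomial ring over $B$ for some $z\in R_1$.
\end{enumerate}
\end{prop}

\begin{proof}
The inclusion $\cO_X(D)\to\cT_X$ has the form $h\mapsto h\xi$, where $\xi\neq0$ is a derivation of $\KK$ with $\xi(\cO_X)\subset\cO_X(-D)$. Take $l>0$ such that $lD$ is Cartier, with local equations $w_i$. The differences $\xi(w_i)/w_i-\xi(w_j)/w_j$ form a cocycle with values in $\cO_X(-D)$. By (F1), there is $\eta\in\KK$ such that each $l\eta-\xi(w_i)/w_i$ is a local section of $\cO_X(-D)$. Define
\[
\partial g=\xi(g)+m\eta g\qquad(g\in R_m).
\]
If $w$ is a local equation of $D$ at a smooth point of $X$, then
\[
w^m\partial g=\xi(w^mg)+m\big(\eta-\xi(w)/w\big)w^mg\in w\cO_X.
\]
So $\partial g\in R_{m-1}$, and $\partial$ is a derivation of $R$. For non-zero $g,h\in R_m$ we have
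\begin{equation}\label{eq.ratio}
h\,\partial g-g\,\partial h=h^2\xi(g/h),
\end{equation}
which proves (1).

Since $\partial^{m+1}R_m=0$, the automorphisms $\exp(u\partial)$, $u\in\CC$, define an action of the additive group on $\Spec R$. Take a very general point $y\in\Spec R$. As \eqref{eq.ratio} is non-zero for some $g,h$, the orbit of $y$ is not contracted in $X=\Proj R$. The closure of its image is a rational curve $C$, and $H\cdot C\geq2$ by (F3).

Let $mD$ be very ample and let $g\in R_m$ be general. The corresponding member of $|mD|$ meets $C$ in $mD\cdot C$ distinct points, all in the image of the orbit. Hence the restriction of $g$ to the orbit, which is the non-zero polynomial
\[
\sum_{j=0}^m(\partial^jg)(y)\frac{u^j}{j!},
\]
has at least $mD\cdot C\geq2m\lambda(D)$ roots. This proves (2).

If $\lambda(D)=\frac12$, the polynomial has degree $m$, so $\partial^mg\in R_0=\CC$ is non-zero. A scalar multiple $z\in R_1$ of $\partial^{m-1}g$ then satisfies $\partial z=1$. Thus $\partial$ acts on polynomials in $z$ over $B$ as $d/dz$, and so $z$ is transcendental over $B$. Finally, if $h\in R$ and $\partial h\in B[z]$, then $h$ differs from an antiderivative of $\partial h$ in $B[z]$ by an element of $B$. Induction on the degree gives $R=B[z]$.
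\end{proof}

\subsection{A lemma on surfaces}

The constant $6$ below is familiar as the largest coefficient of an anti-canonical divisor on a weak del Pezzo surface (see \cite{PW10}). A related threshold estimate on surfaces is used in \cite{JZ23}.

\begin{lem}\label{lem.surface}
Let $S$ be a smooth projective surface and let $\Delta\geq0$ be a $\QQ$-divisor with a component $\Gamma$ of coefficient at least $1$. If $-(K_S+\Delta)$ is nef, then $-(K_S+6\Delta)$ is not big.
\end{lem}

\begin{proof}
Suppose that it is big. All assumptions survive the contraction of a $(-1)$-curve other than $\Gamma$, so we may assume that there is no such curve. For every nef divisor $P\not\equiv0$, bigness gives
\begin{equation}\label{eq.big}
6\Delta\cdot P<-K_S\cdot P.
\end{equation}
Write $\Delta=\sum\delta_CC$. For a smooth rational curve $C$, the inequality $(K_S+\Delta)\cdot C\leq0$ reads
\begin{equation}\label{eq.nef}
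(-C^2)(1-\delta_C)+\sum_{C'\neq C}\delta_{C'}\,(C'\cdot C)\leq2.
\end{equation}

\smallskip\noindent\emph{Step 1: the shape of $S$.}
By \eqref{eq.big}, $S\not\cong\PP^2$. As $-K_S$ is big, there is a birational morphism $S\to S_0$ to a $\PP^1$-bundle over a curve $T$. Taking $P$ to be a fiber, we get $\delta_C<\frac13$ for every horizontal curve $C$. In particular, $\Gamma$ is vertical.

If $T$ has positive genus, then $K_{S_0}^2\leq0$, so the big divisor $-K_{S_0}$ is not nef. Hence $S_0$ contains a curve $C$ with $C^2<0$, necessarily horizontal. With $\Delta_0$ the image of $\Delta$, we get $(K_{S_0}+C)\cdot C<(K_{S_0}+\Delta_0)\cdot C\leq0$. Then $C$ is rational, which is absurd. So $T\cong\PP^1$.

By \eqref{eq.nef}, every section of $S\to T$ has self-intersection at least $-2$. Thus $S_0=\mathbb F_n$ with $n\leq2$. If $S=S_0$, then a section $P$ with $P^2=n$ gives $6<n+2$ in \eqref{eq.big}, which is false. So $S\to S_0$ is a non-empty sequence of blow-ups, and $\Gamma$ is the only $(-1)$-curve on $S$.

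Each center lies on every $(-1)$-curve of the surface being blown up. Otherwise the next surface would contain two disjoint $(-1)$-curves, and so would all later ones. The first blow-up $S_1$ has a fiber $C_1+C_2$ made of two $(-1)$-curves. So there is a second blow-up, centered at $C_1\cap C_2$, and all later centers lie over this point. Let $C_3$ be the second exceptional curve. We keep the same names for strict transforms.

The surface $S_1$ has a section $\sigma$ with $\sigma^2<0$. It misses $C_1\cap C_2$, so $\sigma^2=-2$ on both $S_1$ and $S$. Say $\sigma$ meets $C_2$. Contracting $C_2$ and then $\sigma$ maps $S_1$ to $\PP^2$ and $C_1$ to a line. Applying \eqref{eq.big} to the pull-back of a line and \eqref{eq.nef} to $\sigma$, we obtain
\begin{equation}\label{eq.small}
\delta_{C_1}<\tfrac12,\qquad\delta_{C_2}\leq2\delta_\sigma<\tfrac23.
\end{equation}

\smallskip\noindent\emph{Step 2: the coefficients increase towards $\Gamma$.}
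The fiber containing $\Gamma$ is a tree of smooth rational curves, and its components other than $\Gamma$ have self-intersection at most $-2$. For such a component $C$, let $C^+$ be its neighbor on the path to $\Gamma$. We claim that
\begin{equation}\label{eq.increase}
\delta_C<1\quad\Longrightarrow\quad\delta_C<\delta_{C^+}.
\end{equation}
This is clear if $\delta_{C^+}\geq1$. Otherwise $C^+\neq\Gamma$. Then \eqref{eq.nef} for $C^+$ and induction on the distance to $\Gamma$ give $2\delta_{C^+}\geq\delta_C+\delta_{C^{++}}>\delta_C+\delta_{C^+}$, as required.

\smallskip\noindent\emph{Step 3: the contradiction.}
If $C_1^2\leq-3$ on $S$, then \eqref{eq.nef} and \eqref{eq.increase} give $3-2\delta_{C_1}<2$. If $C_2^2\leq-3$, they give $3-2\delta_{C_2}+\delta_\sigma<2$. Both contradict \eqref{eq.small}. So no center after the second lies on $C_1$ or $C_2$, and these two curves are ends of the tree, both meeting $C_3$.

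Now \eqref{eq.nef} for $C_i$ gives $\delta_{C_3}\leq2\delta_{C_i}$ for $i=1,2$. In particular $\delta_{C_3}<1$, so $C_3\neq\Gamma$. Finally, \eqref{eq.nef} and \eqref{eq.increase} for $C_3$ give
\[
2\delta_{C_3}\geq\delta_{C_1}+\delta_{C_2}+\delta_{C_3^+}>2\delta_{C_3},
\]
which is absurd.
\end{proof}

\subsection{Subsheaves of rank two}

We apply Lemma~\ref{lem.surface} to the log leaf of Araujo and Druel \cite{AD13}. The required property of its boundary (cf. \cite[Proposition~3.5]{JLL25}) follows from a local computation.

\begin{prop}\label{prop.ranktwo}
If $\mu_2>\max\{\mu_3,0\}$, then $\mu_3\geq\frac16$.
\end{prop}

\begin{proof}
Take $\cF$ and $t$ from Corollary~\ref{cor.pencil}. Let $F$ be a general member of the pencil and let $\bar F$ be its normalization. Write $\det\cF\cong\cO_X(-K_\cF)$ and take $l>0$ with $lK_\cF$ Cartier. Since $\cF|_F=\cT_F$ generically, a local generator of $\cO_X(-lK_\cF)$ restricts to a rational section of $\cO_{\bar F}(-lK_{\bar F})$. The divisors of these sections glue to a divisor $l\bar\Delta$, and
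\[
K_{\bar F}+\bar\Delta\sim_\QQ K_\cF|_{\bar F}\equiv-(1-\mu_3)H|_{\bar F}.
\]
Outside the base locus of the pencil and a finite set, $X$ is smooth and $t$ is a submersion along $F$. So $\bar\Delta$ is supported over the base locus. This locus contains a curve, because $F$ is ample.

We claim that every curve $\Gamma\subset\bar F$ over a base curve $C$ has coefficient $\delta\geq1$ in $\bar\Delta$. Suppose first that $X$ is smooth at a general point of $C$. Choose analytic coordinates $(x,y,w)$ there with $C=\{x=y=0\}$, and a bivector field $\theta$ generating $\det\cF\subset\bigwedge^2\cT_X$. At a point where $\theta\neq0$, the foliation is regular and only one invariant surface germ passes through the point. Every member of the pencil contains $C$, so $\theta$ vanishes along $C$.

Near a general point of $\Gamma$, choose coordinates $(u,w)$ on $\bar F$ with $\Gamma=\{u=0\}$, and write $\theta|_{\bar F}=\varphi\,\partial_u\wedge\partial_w$. We may assume that $e=\ord_\Gamma x\leq\ord_\Gamma y$, so that $1\leq e<\infty$. The function $\theta(dx\wedge dw)$ lies in the ideal $(x,y)$ and restricts to $\varphi\,\partial x/\partial u$. Hence $\ord_\Gamma\varphi+e-1\geq e$, that is, $\delta\geq1$.

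In general, make this computation on the smooth local cover given by (F2). The cover is \'etale in codimension $1$, so it preserves $K_\cF$. We get a coefficient $\delta'\geq1$ along a curve over $\Gamma$ in the normalized preimage of $F$. If $s$ is the ramification index along that curve, the Hurwitz formula gives $\delta'-1=s(\delta-1)$. This proves the claim.

Let $S$ be the minimal resolution of $\bar F$, and let $K_S+\Delta$ and $H_S$ be the pull-backs of $K_{\bar F}+\bar\Delta$ and $H$. By the claim and (F5), Lemma~\ref{lem.surface} applies to $(S,\Delta)$. So
\[
-(K_S+6\Delta)\equiv5(K_S+H_S)+(1-6\mu_3)H_S
\]
is not big. On the other hand, choose $\pi\colon Y\to X$ in (F3) such that $t$ is a morphism on $Y$. The general fiber $F_Y$ satisfies $K_{F_Y}+\pi^*H|_{F_Y}\sim_\QQ E|_{F_Y}\geq0$. Pushing forward along $F_Y\to S$ shows that $K_S+H_S$ is pseudo-effective. As $H_S$ is big, we conclude that $1-6\mu_3\leq0$.
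\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.slopes}(1)]
If $\mu_1>\mu_2$, the maximal destabilizing subsheaf of $\cT_X$ is isomorphic to $\cO_X(D)$ with $\lambda(D)=\mu_1>0$. Proposition~\ref{prop.rankone} gives $\mu_1\leq\frac12$, and hence $\mu_2\geq\frac14$. If $\mu_1=\mu_2$, then $\mu_2\geq\frac13$. In both cases, either $\mu_3=\mu_2\geq\frac14$ or Proposition~\ref{prop.ranktwo} applies. Thus $\mu_3\geq\frac16$. This in turn gives $\mu_1\leq\frac5{12}$ when $\mu_1=\mu_2$.
\end{proof}

\section{The bound for degrees}

We first relate the degree to the slopes.

\begin{proof}[Proof of Theorem~\ref{thm.slopes}(2)]
All $\mu_i$ are positive by part (1). We apply Proposition~\ref{prop.wronskian} once for each value of $r$. Below, $m$ tends to infinity through sufficiently divisible integers.

\begin{case}
Suppose that $r=3$. Take $\cF=\cT_X$, $\cG=0$ and a basis of $H^0(X,mH)$. Then $N=\frac16H^3m^3+O(m^2)$ and $\bar\lambda=m$, so $H^3\mu_1\mu_2\mu_3\leq(4/3)^3$.
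\end{case}

\begin{case}
Suppose that $r=2$. Let $\cL\cong\cO_X(D)$ be the maximal destabilizing subsheaf, so that $\lambda(D)=\mu_1$, and use the notation of Proposition~\ref{prop.rankone}. Taking $\cF=\cT_X$, $\cG=\cL$ and a basis of $B_j$, we get
\[
2\mu_2\mu_3\dim B_j\leq\tfrac94\big(j\mu_1+\tfrac12\big)^2\qquad(j\geq0).
\]
The exact sequences $0\to B_j\to R_j\xrightarrow{\partial}R_{j-1}$ give $\dim R_m\leq\sum_{j=0}^m\dim B_j$. Comparing the coefficients of $m^3$ yields
\[
\frac{\mu_1^3H^3}6\leq\frac{3\mu_1^2}{8\mu_2\mu_3},
\]
that is, $H^3\mu_1\mu_2\mu_3\leq\frac94$.
\end{case}

\begin{case}
Suppose that $r=1$. Take $\cF$ and $t$ from Corollary~\ref{cor.pencil}, and $\cG=0$. Let $F_0$ and $F$ be the zero and polar divisors of $t$. After a change of coordinate on $\PP^1$, we may assume that $F_0$ is prime. Restricting the functions in $H^0(X,jF)$ to $F_0$ gives subspaces $V_0\subset V_1\subset\cdots$ of $\CC(F_0)$. The kernel of this restriction is $t\cdot H^0(X,(j-1)F)$, so
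\[
\sum_{j=0}^m\dim V_j=h^0(X,mF)=\tfrac16F^3m^3+O(m^2).
\]
By Serre vanishing, $N=\dim V_m=h^0(F_0,mF|_{F_0})=\frac12F^3m^2+O(m)$.

Choose a basis of $V_m$ adapted to the flag $(V_j)$. Lift its elements to $g_i\in H^0(X,j_iF)$, with each $j_i$ as small as possible, and put $D_i=j_iF$. The $g_i$ are linearly independent over $\CC(t)$: a relation could be taken with coprime coefficients in $\CC[t]$, and would then restrict to a non-trivial relation on $F_0$. Condition (3) of Proposition~\ref{prop.wronskian} holds because $F$ has local equation $1$ or $1/t$ at the generic point of each prime divisor. Finally,
\[
\sum_{i=1}^Nj_i=(m+1)N-\sum_{j=0}^m\dim V_j=\tfrac13F^3m^3+O(m^2),
\]
so $\bar\lambda=\frac23\lambda(F)m+O(1)$. The proposition gives $F^3\mu_1\mu_2\leq\lambda(F)^2$, that is, $H^3\mu_1\mu_2\lambda(F)\leq1$. By \eqref{eq.pencil}, $H^3\mu_1\mu_2\mu_3\leq2$.
\end{case}

These are the three required inequalities.
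\end{proof}

Next we identify the cones of degree $72$. The computation on $\mathbb F_n$ below is of the kind used in \cite{Jia13} to bound volumes of log del Pezzo surfaces.

\begin{prop}\label{prop.cone}
If $H^3=72$ and $\mu_1=\frac12$, then $X\cong\PP(1,1,1,3)$ or $X\cong\PP(1,1,4,6)$.
\end{prop}

\begin{proof}
As $\mu_3>0$, we have $\mu_1>\mu_2$. So Proposition~\ref{prop.rankone} gives a Weil divisor $D\equiv\frac12H$ with section ring $R=B[z]$. Since $R$ is a normal domain, so is $B\cong R/zR$. Hence the member $Z\in|D|$ defined by $z$ is the normal surface $\Proj B$. The inclusion $B\subset R$ defines a projection $p\colon X\setminus\{v\}\to Z$, where the vertex $v$ is a point outside $Z$, and $p|_Z$ is the identity.

By (F4), $-K_Z\equiv D|_Z+\Delta_Z$. Let $S$ be the minimal resolution of $Z$ and let $M$ be the pull-back of $D|_Z$. Then $M$ is nef, $M^2=D^3=9$, and $-K_S\equiv M+\Delta$ with $\Delta\geq0$ by (F5). So $-K_S$ is big, and $S$ is rational by (F1) and Castelnuovo's criterion. If $S\cong\PP^2$, then $Z\cong\PP^2$.

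Otherwise there is a birational morphism $\phi\colon S\to\mathbb F_n$. Let $f$ be a fiber of the ruling. Choose a coordinate $t$ on the base such that the fibers over $0$ and $\infty$ are general, and let $f_0,f_\infty$ be their images in $Z$. Let $F_0,F_\infty$ be the zero and polar divisors of $t\circ p$ on $X$. Then $F_0\cap Z\subset f_0$, $F_\infty\cap Z\subset f_\infty$, and $(F_0-F_\infty)|_Z=f_0-f_\infty$. So $F_\infty|_Z=f_\infty$. By \eqref{eq.pencil} and Theorem~\ref{thm.slopes}(1),
\[
a:=M\cdot f=D^2\cdot F_\infty=18\lambda(F_\infty)\geq9\mu_3\geq\tfrac32.
\]
Write $\phi_*M\equiv a\sigma+bf$, where $\sigma$ is a section with $\sigma^2=-n$. Since $\phi_*M$ is nef and $-K_{\mathbb F_n}-\phi_*M\equiv\phi_*\Delta\geq0$, we have $a\leq2$ and $na\leq b\leq n+2$. In particular $n\leq4$, and
\[
9=M^2\leq(\phi_*M)^2=2ab-na^2\leq4a+na(2-a)\leq4a(3-a)\leq9.
\]
Equality holds throughout. Hence $(a,n,b)=(\frac32,4,6)$ and $M\equiv\frac32\phi^*(\sigma+4f)$. The morphisms $S\to Z$ and $S\to\mathbb F_4\to\PP(1,1,4)$ therefore contract the same curves, and $Z\cong\PP(1,1,4)$.

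We have shown that $Z\cong\PP(1,1,c)$ with $c\in\{1,4\}$. In both cases $\Cl(Z)\cong\mathbb Z$ and $K_Z^2=9=(D|_Z)^2$, so $\Delta_Z=0$. By (F4), $Z^\circ=Z\cap X_{\reg}$ has finite complement in $Z$, and $D|_{Z^\circ}\sim-K_{Z^\circ}$.

Over $X_{\reg}$, the punctured cone $\Spec R\setminus\{0\}$ is the $\CC^*$-bundle associated with $\cO_X(D)$. So the part of $\Spec B=\{z=0\}$ lying over $Z^\circ$ is the $\CC^*$-bundle associated with $\cO_{Z^\circ}(-K_{Z^\circ})$. Its complement has codimension at least $2$ in the normal variety $\Spec B$. It follows that $B\cong\bigoplus_{m\geq0}H^0(Z,-mK_Z)$. Thus $R=B[z]$ is the $(c+2)$-th Veronese subring of a polynomial ring with weights $1,1,c,c+2$, and $X\cong\PP(1,1,c,c+2)$.
\end{proof}

\begin{thm}\label{thm.main}
Every $\QQ$-factorial canonical Fano $3$-fold $X$ of Picard number $1$ satisfies $(-K_X)^3\leq 72$. Equality holds exactly when $X\cong\PP(1,1,1,3)$ or $X\cong\PP(1,1,4,6)$.
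\end{thm}

\begin{proof}
We apply Theorem~\ref{thm.slopes}. If $r=3$, then all $\mu_i=\frac13$ and $H^3\leq64$.

If $r=2$, then $\mu_2=\mu_3=\frac12(1-\mu_1)$ and $\frac13<\mu_1\leq\frac12$. The function $x(1-x)^2$ is strictly decreasing on $[\frac13,\frac12]$, so
\[
H^3\leq\frac9{\mu_1(1-\mu_1)^2}\leq72,
\]
and $H^3=72$ forces $\mu_1=\frac12$.

If $r=1$, note that $(\mu_1,\mu_2,\mu_3)$ lies in the hexagon $\{x\in[\frac16,\frac12]^3\mid\sum x_i=1\}$. Its vertices are the permutations of $(\frac12,\frac13,\frac16)$, and the strictly concave function $\sum\log x_i$ attains its minimum only at these vertices. So
\[
H^3\leq\frac2{\mu_1\mu_2\mu_3}\leq72,
\]
and again $H^3=72$ forces $\mu_1=\frac12$.

This proves the bound, and Proposition~\ref{prop.cone} shows that only the two stated spaces can attain it. Conversely, both are $\QQ$-factorial Fano $3$-folds of Picard number $1$ with quotient singularities. They are Gorenstein, hence canonical, because each weight divides the sum of the weights. Their degrees are $6^3/3=72$ and $12^3/24=72$.
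\end{proof}

\end{document}
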